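# Aligning Many Gaussian Networks: Sharp Statistical Limits for Every Number of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the alignment of $m$ noisy, unlabeled copies of a Gaussian weighted graph on $n$ vertices. The sharp threshold was known for fixed $m$, but only up to constant factors when $m$ grows with $n$. We determine the sharp thresholds for partial, almost exact and exact recovery for every sequence $m=m(n)\ge2$. Partial and almost exact recovery always share one threshold. We obtain it also in the presence of node features, where it is the sum of an edge term and a feature term. Without features, exact recovery has the same threshold until $m\approx0.195\,n/\log n$ and a strictly larger one afterwards.

**Keywords:** multiple graph alignment, information-theoretic threshold, all-or-nothing transition, attributed network

## 1 Introduction

Network data often come as a population: the brain networks of many subjects, the protein networks of many species, or repeated measurements of one system. When the vertices are unlabeled, the networks must be aligned before they can be compared or averaged. A population can be aligned at noise levels where no two of its members can be aligned on their own, and we ask how much each additional network helps.

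For a fixed number of Gaussian graphs, Vassaux and Massoulié [VM25] found the sharp threshold. Even and Ganassali [EG25] let the number of graphs grow and located the thresholds up to constant factors. We determine the constants for every growth rate. We use the following model, which also carries node features as in the two-graph model of Huang, Tian and Yang [HTY26].

**Definition 1 (Featured multi-graph Gaussian model).** Let $\rho,r\in[0,1)$, $\lambda=\rho/(1-\rho)$ and $\gamma=r/(1-r)$. An unobserved parent has a weight $H(e)$ on each pair $e\subset[n]$ and a feature $h(v)\in\mathbb R^d$ at each vertex. For $k\in[m]$, graph $k$ has weights and features
$$A_k(\pi_k(e))=\sqrt\lambda\,H(e)+Z_k(e),\qquad X_k(\pi_k(v))=\sqrt\gamma\,h(v)+z_k(v).$$
The entries of $H,h,Z_k,z_k$ are standard normal, the $\pi_k$ are uniform in $\mathcal S_n$, and all are independent. If $d=0$, we set $r=0$.

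Corresponding weights in two graphs have correlation $\rho$, and corresponding feature coordinates have correlation $r$. Only the relative permutations are identifiable, so we measure an estimator by
$$\mathrm{overlap}(\hat\pi,\pi)=\frac1{m(m-1)n}\sum_{k\ne l}\big|\{i:\hat\pi_l\hat\pi_k^{-1}(i)=\pi_l\pi_k^{-1}(i)\}\big|.$$
An estimator achieves

- *partial recovery* if its expected overlap stays bounded away from $0$;
- *almost exact recovery* if its expected overlap tends to $1$;
- *exact recovery* if its overlap equals $1$ with probability tending to $1$.

### 1.1 Main Results

All parameters may depend on $n$, and $\epsilon\in(0,1)$ is a constant. Define
$$\psi_m(\rho)=\log\frac1{1-\rho}-\frac{\log(1+(m-1)\rho)}{m-1},\qquad \chi_m(\rho)=\frac{(m-1)\rho^2}{(1-\rho)(1+(m-1)\rho)},$$
and $\Psi_m=n\psi_m(\rho)+2d\,\psi_m(r)$.

**Theorem 1 (Partial Recovery).** Let $m\ge2$ be arbitrary. Assume that $d=0$ or $d=\omega(\log n)$, and that $d\le n$ or $\rho=0$. If $\Psi_m\ge(4+\epsilon)\log n$, some estimator achieves almost exact recovery.

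Conversely, if $\Psi_m\le(4-\epsilon)\log n$, every estimator has expected overlap $o(1)$.

**Theorem 2 (Exact Recovery).** Let $m\ge2$ be arbitrary and $d=0$. Some estimator achieves exact recovery if
$$n\psi_m(\rho)\ge(4+\epsilon)\log n\quad\text{and}\quad n\chi_m(\rho)\ge(1+\epsilon)(4\log n+2\log m).$$
Conversely, every estimator has overlap $1$ with probability $o(1)$ if
$$n\psi_m(\rho)\le(4-\epsilon)\log n\quad\text{or}\quad n\chi_m(\rho)\le(1-\epsilon)(4\log n+2\log m).$$

The first condition compares the total correlation of the graphs with the entropy of the alignment. The second says that no transposition in any one graph beats the truth. Put $F(\theta)=\theta-\log(1+\theta)$. For $d=0$, the thresholds are as follows, up to a factor $1+o(1)$.

| Number of graphs | Partial and almost exact | Exact |
|---|---|---|
| $m=o(n/\log n)$ | $\rho^2=\frac{8\log n}{mn}$ | the same |
| $m\sim\beta n/\log n$, $\rho=\theta/m$ | $F(\theta)=4\beta$ | the larger of the roots of $F(\theta)=4\beta$ and $\frac{\theta^2}{1+\theta}=6\beta$ |
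| $m=\omega(n/\log n)$ | $\rho=\frac{4\log n}n$ | $\frac\rho{1-\rho}=\frac{4\log n+2\log m}n$ |

The function $\theta^2/(1+\theta)-\frac32F(\theta)$ vanishes at $0$, has derivative $\theta(1-\theta)/(2(1+\theta)^2)$, and tends to $-\infty$. It therefore has one positive zero, $\theta_*\approx1.817$. The two thresholds in the middle row agree exactly when $\beta\le F(\theta_*)/4\approx0.195$.

### 1.2 Related Work

**Two graphs.** Ganassali [Gan22] and Wu, Xu and Yu [WXY22] found the threshold $\rho^2=4\log n/n$. Features without edges were treated in [DCK19]. The combined model was studied in [HTY26] and by Yarandi and Ganassali [YG26]. For $m=2$, the quantity $\Psi_m$ is the one in the partial recovery theorem of [HTY26].

**Multiple graphs.** The closest works are [VM25] and [EG25]. The former proves the first row of the table for fixed $m$. The latter identifies the change of regime at $m\asymp n/\log n$, and shows that partial and exact recovery have thresholds of different orders when $\log m=\omega(\log n)$. To our knowledge, the sharp constants for growing $m$ were not known. Ameen and Hajek [AH26] give converse bounds for alignment and detection and review this literature.

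**Multiple point clouds.** The case $\rho=0$ is a multi-view planted matching problem, studied by Wee, Yang, Fan and Mao [WYFM26] and by Wang and Hu [WH26]. The latter express the threshold through shared information, a minimum over partitions of the views. Our feature term is that quantity for equicorrelated views.

### 1.3 Our Contribution

We start from the method of [HTY26], which builds on [WXY22]. There, edge and feature scores are weighted by their likelihoods, so that their information adds. The part on which a competitor agrees with the truth is removed before a union bound, and competitors near the truth are treated separately.

With many graphs, a competitor has no single set of fixed points and no single cycle decomposition. We record instead, at each vertex, the large groups of graphs that it aligns correctly with one another. A fractional moment of the remaining likelihood ratio, computed given the parent, then yields both halves of Theorem 1.

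For exact recovery at $m\gtrsim n/\log n$, we treat the edges at a vertex as its features and use them to estimate every row of the parent. This step adapts the leave-one-out refinement used in community detection [GMZZ17]. Our estimators are not computationally efficient.

## 2 Information-theoretic Thresholds

Write $N=\binom n2$, $\theta=m\lambda$ and $\vartheta=m\gamma$. For an edge array $B$ and $\tau\in\mathcal S_n$, let $B^\tau(e)=B(\tau(e))$. Let $B_v\in\mathbb R^n$ be row $v$ of $B$, with a zero on the diagonal. A subscript on a norm or inner product restricts it to a set of coordinates. "W.h.p." means with probability $1-o(1)$. In the analysis, we rename the vertices of each graph so that every $\pi_k$ is the identity.

### 2.1 Possibility Results

An *alignment* $\sigma\in\mathcal S_n^m$ gives the label $\sigma_k(i)$ to vertex $i$ of graph $k$. Let $p_\sigma$ be the density under which entries with the same label share a parent. Then
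$$\log p_\sigma=\text{const}+\frac{\theta}{2(1+\theta)}\|U_\sigma\|^2+\frac{\vartheta}{2(1+\vartheta)}\|U'_\sigma\|^2,\tag{1}$$
where the constant does not depend on $\sigma$, and
$$U_\sigma(f)=m^{-1/2}\sum_kA_k(\sigma_k^{-1}(f)),\qquad U'_\sigma(w)=m^{-1/2}\sum_kX_k(\sigma_k^{-1}(w)).$$
The maximum likelihood estimator (MLE) maximizes (1). We write $U=U_{\rm id}$.

The overlap $\mathrm{ov}(\sigma)$ is the fraction of triples $(v,k,l)$ with $k\ne l$ for which $\sigma_k(v)=\sigma_l(v)$. A *relabeling* $(\nu\sigma_k)_k$, with $\nu\in\mathcal S_n$, changes neither $p_\sigma$ nor the overlap. The set $\Omega=\{\sigma:\sigma_1=\mathrm{id}\}$ contains one alignment from each class.

Let $m_0=\lfloor n/\sqrt{\log n}\rfloor$. Theorem 1 will be reduced to the regime
$$\Psi_m\asymp\log n,\qquad m\le m_0\text{ or }\rho=0,\qquad d=0\text{ or }d=\omega(\log n).\tag{R}$$
Put $K_b(\lambda)=b\log(1+\lambda)-\log(1+b\lambda)$ and
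$$S=(m-1)n\log n,\qquad I=\tfrac N2K_m(\lambda)+\tfrac{nd}2K_m(\gamma),\qquad V=\frac{N\theta^2}{1+\theta}+\frac{nd\,\vartheta^2}{1+\vartheta}.$$
Under (R), Lemma 5 gives $\lambda,\gamma=o(1)$ and
$$\frac IS=(1+o(1))\frac{\Psi_m}{4\log n},\qquad V\asymp I\asymp S.\tag{2}$$

Fix $\eta>0$. At a vertex $v$, the *cells* of $\sigma$ are the nonempty sets $\{k:\sigma_k(v)=w\}$. A cell is *large* if its size is at least $\max(2,\eta m)$. Let $\mathcal P_v$ be the partition of $[m]$ into the large cells and singletons. We call $\mathcal P=(\mathcal P_v)_v$ the *pattern* of $\sigma$, and set
$$q=q(\mathcal P)=\frac1{n(m-1)}\sum_v(m-|\mathcal P_v|)\in[0,1].$$
There are at most $(1+1/\eta)^{mn}=e^{O(S/\log n)}$ patterns. Let $\Omega_{\mathcal P}$ be the set of $\sigma\in\Omega$ with pattern $\mathcal P$. Then
$$|\Omega_{\mathcal P}|\le\frac{n^{\sum_v|\mathcal P_v|}}{n!}\le e^{(1-q)S+n},\qquad \mathrm{ov}(\sigma)\le q+\eta.\tag{3}$$
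For the second bound, a large cell of size $b$ contains at most a fraction $(b-1)/(m-1)$ of the pairs $k\neq l$. The other cells together contain at most a fraction $\eta$.

Let $p_0$ be the density under which the graphs are independent, with unchanged marginals.

**Lemma 1.** Assume (R) and fix $\zeta>0$. For every sufficiently small $\eta$, w.h.p. $\log(p_{\rm id}/p_0)=I+o(S)$ and, for all patterns simultaneously,
$$\sum_{\sigma\in\Omega_{\mathcal P}}\frac{p_\sigma}{p_0}\le\exp\big(qI+(1-q)S+\zeta S\big).$$

The exponent is linear in $q$, which explains why the transition is all-or-nothing.

**Proposition 1.** Assume (R) and $\Psi_m\ge(4+\epsilon)\log n$. For each $\delta>0$ there is $c>0$ such that, w.h.p., every $\sigma$ with $\mathrm{ov}(\sigma)\le1-\delta$ satisfies $\log p_\sigma\le\log p_{\rm id}-cS$.

When $m$ is not too large, the MLE is also exact.

**Proposition 2.** If $d=0$, $m=o(n/\log n)$ and $n\psi_m(\rho)=(4+\epsilon)\log n$, the MLE achieves exact recovery.

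For larger $m$, we build a template from some of the graphs and align the others to it.

**Proposition 3.** Let $d=0$, $m\asymp n/\log n$, $\theta\asymp1$ and $n\psi_m(\rho)\ge(4+\epsilon)\log n$. For each $\xi>0$, one can compute from the graphs an edge array $T$ such that, w.h.p., some $\omega\in\mathcal S_n$ satisfies
$$\max_v\|T_v-(U^\omega)_v\|^2\le\xi n.$$

**Proposition 4.** Let $T,\omega,\theta$ be as in Proposition 3. Let $A=\sqrt{\lambda_1}H+Z$ be a further graph with independent noise. Suppose that $M\ge1$ and that $s=\lambda_1\theta/(1+\theta)$ satisfies
$$ns\ge(1+\epsilon)(4\log n+2\log M).$$
If $\xi$ is a sufficiently small constant, then w.h.p. over the parent and the template graphs, $\omega$ is the unique maximizer of $\tau\mapsto\langle T,A^\tau\rangle$ with conditional probability $1-o(1/M)$.

### 2.2 Impossibility Results

Let $P^{kl}(i,j)$ be the posterior probability that $\pi_l\pi_k^{-1}(i)=j$. By symmetry and the Cauchy–Schwarz inequality, every estimator satisfies
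$$\mathbb E\,\mathrm{overlap}(\hat\pi,\pi)\le\big(\mathbb E\|P^{12}\|_F^2/n\big)^{1/2}.\tag{4}$$

**Proposition 5 (Impossibility result, partial recovery).** Assume (R) and $\Psi_m\le(4-\epsilon)\log n$. Then $\mathbb E\|P^{12}\|_F^2=o(n)$.

Under the uniform prior, the MLE maximizes the probability of exact recovery. It is therefore enough to find one alignment that is more likely than the truth.

**Proposition 6 (Impossibility result, exact recovery).** Let $d=0$, let $\theta$ be bounded away from $0$, and let $n\chi_m(\rho)=(1-\epsilon)(4\log n+2\log m)$. Then w.h.p. some transposition in one graph strictly increases the likelihood.

## 3 Discussions and Future Directions

Additional graphs lower the threshold like $m^{-1/2}$ while $m\ll n/\log n$. Once $m\gg n/\log n$, the population is as useful as the parent itself, and further graphs only make exact recovery of all of them harder. Three questions are not settled here.

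- *Exact recovery with features.* Theorem 2 assumes $d=0$. We expect $n\chi_m(\rho)+d\chi_m(r)$ to replace $n\chi_m(\rho)$, but we have not proved this.
- *Unequal noise levels.* The graphs that can be aligned may then form a proper subset of the population.
- *Computation.* The low-degree bounds of [EG25] suggest that these thresholds cannot be reached efficiently.

## Appendix A: Proof of Theorems

Adding independent noise and rescaling lowers $\lambda$ or $\gamma$. We may therefore lower them when proving possibility and raise them when proving impossibility.

### A.1 Proof of Theorem 1

We may assume $\Psi_m=(4\pm\epsilon)\log n$; for the converse we raise $r$ if $d>0$, and $\rho$ otherwise. If $m\le m_0$ or $\rho=0$, the theorem follows from Propositions 1 and 5 and (4).

Now let $m>m_0$ and $d\le n$. Put $\Psi_\infty=n\log\frac1{1-\rho}+2d\log\frac1{1-r}$. Lemma 5 and Cauchy–Schwarz give
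$$\Psi_{m_0}\le\Psi_m\le\Psi_\infty\le\Psi_{m_0}+\sqrt{3n\Psi_\infty/(m_0-1)}.$$
Hence all three quantities equal $(4\pm\epsilon+o(1))\log n$.

*Possibility.* For each $k\ne1$, apply the MLE to $m_0$ graphs that include graphs $1$ and $k$, listed in random order. By Proposition 1 and symmetry, this estimates $\pi_k\pi_1^{-1}$ with an expected fraction $o(1)$ of errors, uniformly in $k$. Use these estimates as $\hat\pi_k$, with $\hat\pi_1=\mathrm{id}$. The number of errors for a pair $(k,l)$ is at most the sum of those for $k$ and for $l$.

*Impossibility.* Reveal the parent. After rescaling, the parent and graph $k$ follow the two-graph model with correlations $\sqrt\rho$ and $\sqrt r$, for which $\Psi_2$ equals our $\Psi_\infty$. By Proposition 5, the posterior matrix $P^k$ of $\pi_k$ satisfies $\mathbb E\|P^k\|_F^2=o(n)$.

The $\pi_k$ are now conditionally independent, so $P^{12}=(P^1)^\top P^2$. Since $P^1$ is doubly stochastic, $\|P^{12}\|_F\le\|P^2\|_F$, and (4) applies. ∎

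### A.2 Proof of Theorem 2

It suffices to argue along subsequences. Note that $\chi_m=(m-1)\lambda^2/(1+\theta)\le\lambda$.

*Possibility.* If $m=o(n/\log n)$, lower $\lambda$ and apply Proposition 2.

Otherwise, split graphs $2,\dots,m$ into a constant number $L$ of nearly equal groups. For each group, build a template from graphs outside that group and other than graph $1$. Then align graph $1$ and every graph of the group to this template.

If all these alignments are correct, composing them gives every $\pi_k\pi_1^{-1}$. By Proposition 4 with $M=m$, a union bound shows that this happens w.h.p. It remains to check the hypotheses of Propositions 3 and 4, with a smaller $\epsilon$.

- Suppose $m\asymp n/\log n$. Lower $\lambda$ until one hypothesis of the theorem is tight. Then $\theta\asymp1$, $\psi_m\sim\lambda F(\theta)/\theta$ and $\chi_m\sim\lambda\theta/(1+\theta)$. Using all available graphs for a template multiplies $\theta$ by $1-1/L+o(1)$. By continuity, a large $L$ works.
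- Suppose $m=\omega(n/\log n)$. Then $n\lambda\ge n\chi_m\ge5\log n$. Take $L=2$ and a large constant $\theta'$. Build each template from $m'=\lfloor\theta'/\lambda'\rfloor$ graphs, degraded to $\lambda'=5\log n/n$. For these graphs, $n\psi_{m'}\sim5(F(\theta')/\theta')\log n\ge4.5\log n$. For the graphs being aligned, $s\ge(1-o(1))\chi_m\theta'/(1+\theta')$.

*Impossibility.* The condition on $\psi_m$ is covered by Theorem 1. For the other condition, assume equality. If $\theta$ is bounded away from $0$, apply Proposition 6.

If $\theta\to0$, then $n\theta^2/m\gtrsim\log n$ forces $m\le n$. Lemma 5 gives $\psi_m/\chi_m\sim m/(2(m-1))$. Moreover,
$$\frac m{2(m-1)}\Big(4+\frac{2\log m}{\log n}\Big)\le4+o(1),$$
as one sees separately for $m\le3$ and $4\le m\le n$. Thus $n\psi_m\le(4-\epsilon)\log n$ for large $n$, and Theorem 1 applies. ∎

## Appendix B: Proof of Propositions

### B.1 Proof of Proposition 1

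Let $\delta'>0$ be a small constant, and apply Lemma 1 with $\zeta=\delta'\epsilon/10$. By (2), $I\ge(1+\epsilon/5)S$. Hence every $\sigma$ with $q\le1-\delta'$ satisfies
$$\log(p_\sigma/p_{\rm id})\le-\delta'\epsilon S/10+o(S).$$

By (3), at most $e^{2\delta'S}$ elements of $\Omega$ have $q>1-\delta'$. Given $H$, we have $U_\sigma=\sqrt\theta\,\bar H_\sigma+W_\sigma$, where $W_\sigma$ is standard Gaussian and $\bar H_\sigma=m^{-1}\sum_kH^{\sigma_k^{-1}}$. Put $u=3\delta'S$. By Lemma 4 and $\|\bar H_\sigma\|\le\|H\|$, w.h.p. all these alignments, including the identity, satisfy
$$\big|\|U_\sigma\|^2-\theta\|\bar H_\sigma\|^2-N\big|\le C\big(\sqrt{(1+\theta)Nu}+u\big).$$

A permutation that fixes a fraction $y$ of the vertices fixes at most a fraction $y+1/(n-1)$ of the edges. Expand $\|\bar H_\sigma\|^2$ over pairs of graphs and apply Lemma 6(i). Whenever $\mathrm{ov}(\sigma)\le1-\delta$, this gives
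$$\|\bar H_\sigma\|^2\le N(1-\delta/2+o(1)),\qquad\text{while}\qquad\|H\|^2=N(1+o(1)).$$
The same bounds hold for the features, with $nd$ and $\vartheta$ in place of $N$ and $\theta$, by Lemma 6(ii). Substituting in (1),
$$\log(p_\sigma/p_{\rm id})\le-(\delta/4-o(1))V+C(\sqrt{Vu}+u).$$
Since $V\asymp S$, this is at most $-cS$ when $\delta'$ is small. ∎

### B.2 Proof of Proposition 2

By Lemma 5, $\theta\to0$ and $\lambda^2\sim(8+2\epsilon)\log n/(mn)$.

**A bound for one alignment.** The covariance under $p_\sigma$ is $\mathrm{Id}+\theta Q_\sigma Q_\sigma^\top$, where $Q_\sigma y=m^{-1/2}(y(\sigma_k(e)))_{k,e}$ is an isometry. Let $s_1,\dots,s_N$ be the singular values of $Q_\sigma^\top Q_{\rm id}$. The determinant of the average of the two covariances is $\prod_j((1+\theta/2)^2-\theta^2s_j^2/4)$. Therefore
$$\mathbb P(p_\sigma\ge p_{\rm id})\le\int\sqrt{p_\sigma p_{\rm id}}=\prod_j\Big(1+\frac{\theta^2(1-s_j^2)}{4(1+\theta)}\Big)^{-1/2}.$$
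We have $\sum_j(1-s_j^2)=D/m^2$, where $D=\sum_{k,l}|\{e:\sigma_k(e)\ne\sigma_l(e)\}|$. It follows that
$$\mathbb P(p_\sigma\ge p_{\rm id})\le n^{-(1+\epsilon/5)D/(mn)}.\tag{5}$$
Let $d_{kl}$ be the Hamming distance between $\sigma_k$ and $\sigma_l$. Among the edges that meet the $d_{kl}$ disagreements, at most $d_{kl}/2$ have the same image under both permutations. Hence
$$D\ge\sum_{k,l}d_{kl}(n-d_{kl}/2-1).\tag{6}$$
Fix a small $\delta$. By Proposition 1, it suffices to sum (5) over $\sigma\in\Omega\setminus\{\mathrm{id}\}$ with $\mathrm{ov}(\sigma)\ge1-\delta^3$. Passing to subsequences, $m$ is constant or tends to infinity.

**Constant $m$.** For small $\delta$, every $d_{kl}$ is at most $\delta n$. Thus $D\ge(1-\delta)mn\ell$, where $\ell=\min_k\sum_ld_{kl}\ge2$. At most $m(\ell+1)^mn^\ell$ alignments in $\Omega$ have a given $\ell$, so the sum is $o(1)$.

**Growing $m$.** Let $m-\ell_v$ be the size of the largest cell at $v$, and let $\ell=\sum_v\ell_v$. Put $B=\{v:\ell_v>\delta m\}$. View (6) as a sum over $v$ and over the ordered pairs $(k,l)$ that disagree at $v$.

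- For $v\notin B$, there are at least $2(1-\delta)m\ell_v$ such pairs. Each contributes at least $n/2-1$.
- For $v\in B$, there are at least $m\ell_v$ such pairs. By Markov's inequality, at most $\delta^2m^2\le\delta m\ell_v$ of them have $d_{kl}>\delta n$.

Together these give
$$D\ge(1-\delta)^2m(n-2)\ell.\tag{7}$$
The majority labels of the vertices outside $B$ are distinct. Relabel so that each such vertex is its own majority label.

Suppose first that $\ell\ge\delta m$. We count the alignments as follows.

1. A vertex $v\in B$, its most frequent label, the graphs using that label, and its remaining labels can be chosen in at most $n^22^mn^{\ell_v}$ ways.
2. Let $j_k$ be the number of vertices outside $B$ that $\sigma_k$ moves. The sequence $(j_k)$ can be chosen in at most $2^{\ell+m}$ ways.
3. These $j_k$ vertices receive labels among themselves and $B$. They and their labels can be chosen in at most $\binom n{j_k}\frac{(j_k+|B|)!}{|B|!}\le n^{j_k}2^{j_k+|B|}$ ways.

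Since $|B|\le\ell/(\delta m)$, the total is at most $n^{(1+o(1))\ell}$. By (5) and (7), these alignments contribute $o(1)$.

Suppose next that $\ell<\delta m$. Then $B$ is empty and every $d_{kl}$ is $o(n)$, so (6) gives $D\ge(2-2\delta-o(1))mn\ell$. At most $\ell/2$ graphs contain errors. The number of alignments is therefore at most $4^\ell m^{\ell/2}n^\ell\le(4n^{3/2})^\ell$, and these also contribute $o(1)$. ∎

### B.3 Proof of Proposition 3

Here $m\log n\asymp n$ and $S\asymp N$. Constants may depend on the implied bounds on $m$ and $\theta$.

A *tuple* $t\in[n]^m$ selects one vertex in each graph. Define its row under $\sigma$ by
$$Y_\sigma(t)_w=m^{-1/2}\sum_kA_k(t_k,\sigma_k^{-1}(w)),\qquad w\in[n],$$
and let $Y(t)=Y_{\rm id}(t)$. The constant tuple $(v,\dots,v)$ has $Y(t)=U_v$. The first lemma shows that only nearly constant tuples have rows this long.

**Lemma 2.** For each $\delta_1\in(0,1/2)$ there is $c>0$ such that the following holds w.h.p. Every tuple with $\|Y(t)\|^2\ge(1+\theta-c)n$ takes one value $v$ in at least $(1-\delta_1)m$ coordinates, and $\|Y(t)-U_v\|^2\le C\delta_1n$. The constant $C$ does not depend on $\delta_1$.

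Computing $Y(t)$ requires the true alignment of the columns. To estimate it, let $\sigma^t$ maximize $\|U_\sigma\|^2$ after all edges at $t_k$ in graph $k$ have been set to zero, for every $k$. Let $\operatorname{dist}(\sigma,\sigma')$ be the fraction of pairs $(k,i)$ with $\sigma_k(i)\ne\sigma'_k(i)$.

**Lemma 3.** There is a constant $C_2$ such that, for each small $\delta>0$, the following holds w.h.p. for all $t$. After a relabeling, $\operatorname{dist}(\sigma^t,\mathrm{id})\le\delta$, and
$$\|Y_{\sigma^t}(t)-Y(t)\|_{G_t}\le C_2\delta^{1/4}\sqrt n$$
for a set $G_t$ of at least $(1-\sqrt\delta)n$ columns. For constant tuples, one can take $G_t=[n]$.

Let $\hat\sigma$ be the MLE. The estimator returns an edge array $T$ for which some alignment $\sigma$ satisfies the following conditions.

- (a) $\operatorname{dist}(\sigma,\hat\sigma)\le\delta$.
- (b) For every $v$ and $D\subset[n]$, we have $\|T_v\|^2\ge(1+\theta-\delta)n$ and $\|T_v\|_D^2\le C_1(\sqrt{n|D|}+\log n)$.
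- (c) For every $v$, with $t=(\sigma_k^{-1}(v))_k$, some relabeling $\sigma'$ of $\sigma^t$ satisfies $\operatorname{dist}(\sigma',\sigma)\le\delta$ and $\|T_v-Y_{\sigma'}(t)\|\le C_2\delta^{1/4}\sqrt n$.

If there is no such array, it returns zero.

Relabeling $\hat\sigma$ only relabels the feasible pairs $(\sigma,T)$. By Proposition 1, we may therefore assume $\operatorname{dist}(\hat\sigma,\mathrm{id})\le\delta$. For a large enough $C_1$, Lemmas 3 and 6 show that $(\mathrm{id},U)$ is feasible w.h.p.

Take any feasible $(\sigma,T)$ and any $v$. In (c), write $\sigma'=\nu\sigma^t$, with $\sigma^t$ labeled as in Lemma 3. Since $\operatorname{dist}(\sigma',\mathrm{id})\le3\delta$, the permutation $\nu$ moves at most $4\delta n$ points. Let $G$ consist of the columns in $G_t$ that $\nu$ fixes. Then
$$|G^c|\le5\sqrt\delta\,n,\qquad\|T_v-Y(t)\|_G\le2C_2\delta^{1/4}\sqrt n.$$
By (b), $\|T_v\|^2_{G^c}\le C\delta^{1/4}n$. Hence $\|Y(t)\|^2\ge(1+\theta-C\delta^{1/4})n$.

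If $\delta$ is small in terms of $\delta_1$, Lemma 2 gives a majority value $\omega(v)$ of $t$ with $\|Y(t)-U_{\omega(v)}\|^2\le C\delta_1n$. The tuples of distinct labels differ in every coordinate, so $\omega$ is a permutation. Since $\operatorname{dist}(\sigma,\mathrm{id})\le2\delta$, it moves at most $4\delta n$ points.

On the columns of $G$ fixed by $\omega$, we have now bounded $T_v-(U^\omega)_v$. At most $9\sqrt\delta\,n$ columns remain. On them, both rows have squared norm at most $C\delta^{1/4}n$, by (b) and Lemma 6(iii). Thus
$$\|T_v-(U^\omega)_v\|^2\le C(\delta_1+\delta^{1/4})n.$$
Choose $\delta_1$, and then $\delta$, small enough. ∎

### B.4 Proof of Proposition 4

Let $\tau$ move exactly $j\ge2$ vertices, and let $E$ be the set of edges that meet them. Then
$$N_j:=|E|=j\big(n-\tfrac{j+1}2\big)\ge\tfrac12j(n-1).$$
The permutation $\tau$ maps $E$ onto itself and fixes at most $j/2$ of its edges. There are at most $n^j$ such permutations. By Lemma 4 with $u=2j\log n$, w.h.p. all $\tau$ satisfy
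$$\|H\|_E^2\sim N_j,\quad\|U\|_E^2\sim(1+\theta)N_j,\quad\|U-U^\tau\|^2\sim2(1+\theta)N_j,\quad\langle U,H-H^\tau\rangle\sim\sqrt\theta N_j.$$
These statements are invariant under renaming the parent's vertices, so we may take $\omega=\mathrm{id}$. Since $\|T-U\|_E^2\le\xi nj\le3\xi N_j$, the last three also hold for $T$, up to factors $1+O(\sqrt\xi)$.

Condition on $H$ and $T$, and put $\mu=\sqrt{\lambda_1}\langle T,H-H^\tau\rangle$. Then
$$\langle T,A^\tau-A\rangle=-\mu+\langle T,Z^\tau\rangle_E-\langle T,Z\rangle_E.\tag{8}$$
Choose $\delta$ and $\xi$ small in terms of $\epsilon$, and set
$$b_j=\exp\big(-(1+\epsilon/2)\,j\,(\log n+\tfrac12\log M)\big).$$

*Case $j\le\delta n$.* The noise in (8) has variance $\|T-T^\tau\|^2$. Hence (8) is nonnegative with probability at most $\exp(-(1-O(\sqrt\xi))sN_j/4)\le b_j$.

*Case $j>\delta n$.* Let $\mu_j=(1-C\sqrt\xi)\sqrt{\lambda_1\theta}N_j$, which is a lower bound on $\mu$. If (8) is nonnegative, then
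$$-\langle T,Z\rangle_E\ge\delta\mu_j\qquad\text{or}\qquad\langle T,Z^\tau\rangle_E\ge(1-\delta)\mu_j.$$
The first event depends only on the set of moved vertices. Its union over all such sets has probability at most $2^n\exp(-c\delta^3n\log(nM))=o(1/M)$. The second event has probability at most $\exp(-(1-\delta)^2(1-O(\sqrt\xi))sN_j/2)\le b_j$.

Finally, $\sum_{j\ge2}n^jb_j=o(1/M)$. ∎

### B.5 Proof of Proposition 5

The marginal density of the observations is $\bar p=|\Omega|^{-1}\sum_{\sigma\in\Omega}p_\sigma$. Under $\bar p$, the event $\bar p<p_0/n$ has probability at most $1/n$. This event is invariant under renaming vertices, so the same bound holds under $p_{\rm id}$. Since $|\Omega|=(n!)^{m-1}\ge e^{S-mn}$, w.h.p.
$$\sum_{\sigma\in\Omega}p_\sigma/p_0\ge e^{S-o(S)}.$$

Fix $\delta>0$, and apply Lemma 1 with $\zeta=\delta\epsilon/10$ and $\eta\le\delta$. By (2), $I\le(1-\epsilon/5)S$. The posterior mass of $\{q\ge\delta\}$ is therefore at most $\exp(-\delta\epsilon S/10+o(S))$ w.h.p.

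By (3), a posterior sample has expected overlap at most $2\delta+o(1)$. Given the data, this sample and the truth are independent and identically distributed. Its expected overlap therefore equals $\mathbb E\|P^{12}\|_F^2/n$. Let $\delta\to0$. ∎

### B.6 Proof of Proposition 6

We have $\chi_m\gtrsim1/m$ and $n\chi_m\asymp\log(nm)$. Hence $m\to\infty$ and $\chi_m\sim\theta^2/(m(1+\theta))$.

Write $A_k=U/\sqrt m+R_k$. The $R_k$ are independent of $U$, and $\operatorname{Cov}(R_k(e),R_l(f))=\mathbf 1_{e=f}(\mathbf 1_{k=l}-1/m)$. For a transposition $\tau$, put $\Delta_\tau=U^\tau-U$. Applying $\tau$ to graph $k$ increases $\frac m2\|U_\sigma\|^2$ by
$$\sqrt m\,\langle R_k,\Delta_\tau\rangle-\tfrac12\|\Delta_\tau\|^2+\tfrac12\|A_k^\tau-A_k\|^2.\tag{9}$$

By Lemma 4, w.h.p. $\frac12\|\Delta_\tau\|^2=2n(1+\theta)+o(n\theta)$ for all $\tau$. Given $H$, the last term of (9) stochastically dominates twice a chi-squared variable with $n-2$ degrees of freedom. It is therefore at least $2n-C\sqrt{n\log(nm)}$ for all $k$ and $\tau$, w.h.p. This error is $O(n\theta/\sqrt m)=o(n\theta)$.

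Given $U$, let $\Gamma_{k,\tau}$ be $\langle R_k,\Delta_\tau\rangle$ divided by its standard deviation. The preceding estimates show that (9) is positive once $\Gamma_{k,\tau}\ge(1+o(1))\sqrt{n\chi_m}$. Put $J=mN$ and $u=\sqrt{2\log J}$. Since $n\chi_m\sim(1-\epsilon)u^2$, it suffices to prove $\max\Gamma_{k,\tau}\ge(1-o(1))u$ w.h.p.

By Lemma 6(ii), w.h.p. two distinct variables in this family have correlation $1/4+o(1)$ if they have the same $k$ and their transpositions share a vertex. All other correlations are $o(1)$. Two standard normals with correlation $\varrho$ both exceed $u$ with probability at most $e^{-u^2/(1+\varrho)}$.

The number of variables exceeding $u$ thus has mean $J^{-o(1)}$ and second moment at most
$$1+2nJ\cdot J^{-8/5+o(1)}+J^{o(1)}=J^{o(1)},$$
where we used $J\ge n^2/3$. By Cauchy–Schwarz, $\mathbb P(\max\Gamma>u)\ge e^{-o(u^2)}$.

The maximum of standard normals deviates from its median by more than $y$ with probability at most $2e^{-y^2/2}$ [BLM13]. The median is therefore at least $u-o(u)$, and a second application of the same inequality finishes the proof. ∎

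## Appendix C: Proof of Lemmas

### C.1 Proof of Lemma 1

The *blocks* of an edge $\{u,v\}$ are the classes of the common refinement of $\mathcal P_u$ and $\mathcal P_v$. The blocks of a feature coordinate at $v$ are the classes of $\mathcal P_v$. Let $p_{\mathcal P}$ be the density under which every block has its own independent parent. We bound $p_{\mathcal P}/p_0$ and $p_\sigma/p_{\mathcal P}$ separately.

We write the calculations for edges. Features are independent of edges and contribute the same expressions, with $\gamma,\vartheta,nd$ in place of $\lambda,\theta,N$. For features, Lemma 6(ii) replaces Lemma 6(i).

For a block $i$ of size $b_i$ at the edge $e_i$, put $c_i=\lambda b_i$ and $\kappa_i=c_i/(1+c_i)$. Let $y_i$ be the sum of its entries divided by $\sqrt{b_i}$. Then $y_i=\sqrt{c_i}H(e_i)+z_i$, with independent standard normals $z_i$. Relative to standard Gaussian measure, the block has density $(1+c_i)^{-1/2}e^{\kappa_iy_i^2/2}$.

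**The correctly aligned part.** Every block has the same marginal law under $p_{\rm id}$ and $p_{\mathcal P}$. Hence the edge part of $\mathbb E\log(p_{\mathcal P}/p_0)$ is $\frac12\sum_iK_{b_i}(\lambda)$.

By Lemma 5, $K_b\le\frac{b-1}{m-1}K_m$. The edge $\{u,v\}$ has at least $(|\mathcal P_u|+|\mathcal P_v|)/2$ blocks. Summing over edges and features gives
$$\mathbb E\log(p_{\mathcal P}/p_0)\le qI,$$
with equality for the pattern of the identity, where $q=1$ and $p_{\mathcal P}=p_{\rm id}$.

The centered value of $\sum_i\kappa_iy_i^2$ is
$$\sum_i\kappa_ic_i(H(e_i)^2-1)+2\sum_i\kappa_i\sqrt{c_i}H(e_i)z_i+\sum_i\kappa_i(z_i^2-1).$$
At each edge, $\sum_i\kappa_ic_i\le\theta^2/(1+\theta)$. When $m\le m_0$ there are $e^{o(N)}$ patterns, so Lemma 6(i) makes the first sum $o(V)$ uniformly.

For the other two sums, condition on $H$ and use $\kappa_i\le\min(1,c_i)$. Lemma 4 with $u=S/\sqrt{\log n}$ bounds them by $C(\sqrt{Vu}+u)=o(S)$, simultaneously for all patterns. The density $p_0$ corresponds to singleton blocks and obeys the same bounds. Thus, w.h.p.,
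$$\log(p_{\mathcal P}/p_0)\le qI+o(S)\ \text{ for all }\mathcal P,\qquad\log(p_{\rm id}/p_0)=I+o(S).\tag{10}$$

**The remaining part.** Fix $\sigma\in\Omega_{\mathcal P}$ and $\alpha\in(0,1)$. The alignment sends all entries of a block to one label edge $f$, and we then write $i\to f$. We have $\sum_{i\to f}c_i=\theta$ and
$$\log\frac{p_\sigma}{p_{\mathcal P}}=\text{const}+\frac12\sum_f\Big[\frac{(\sum_{i\to f}\sqrt{c_i}\,y_i)^2}{1+\theta}-\sum_{i\to f}\kappa_iy_i^2\Big].$$
For a vector $x=(x_i)$, let $G(x)=\log\mathbb E(p_\sigma/p_{\mathcal P})^\alpha$, computed with independent $y_i\sim\mathcal N(\sqrt{c_i}x_i,1)$.

For $y\sim\mathcal N(\mu,\mathrm{Id})$ and positive definite $\Lambda$,
$$\mathbb E\,e^{y^\top(\mathrm{Id}-\Lambda)y/2}=(\det\Lambda)^{-1/2}e^{\mu^\top(\Lambda^{-1}-\mathrm{Id})\mu/2}.$$
Apply this at each $f$, with $D_i=1+\alpha\kappa_i$ and $\Lambda=\operatorname{diag}(D_i)-\frac\alpha{1+\theta}(\sqrt{c_ic_j})_{ij}$. The Sherman–Morrison formula gives
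$$G(x)=\text{const}+\frac12\sum_f\Big[g_f\Big(\sum_{i\to f}\frac{c_ix_i}{D_i}\Big)^2-\sum_{i\to f}\frac{\alpha\kappa_ic_i}{D_i}x_i^2\Big],$$
where
$$0<g_f=\frac\alpha{1+\theta-\alpha\sum_{i\to f}c_i/D_i}\le\frac1{(1-\alpha)(1+\theta)}.$$

If the $x_i$ are independent standard normals, the $y_i$ have their law under $p_{\mathcal P}$. In that case $\mathbb Ee^{G}\le1$, so $\mathbb EG\le0$ by Jensen's inequality. Consequently $G(x)$ is at most its centered version, for every $x$.

Let $i(k,f)$ be the block of graph $k$ that is sent to $f$. Expanding the sums over blocks into sums over graphs, we get
$$G(x)\le\frac{\theta^2}{(1-\alpha)(1+\theta)}\cdot\frac1{m^2}\sum_{k,l}\sum_fw_{kl}(f)\big(x_{i(k,f)}x_{i(l,f)}-\mathbf 1_{i(k,f)=i(l,f)}\big)+\frac{\theta^2}{1+\theta}\cdot\frac1m\sum_k\sum_fw_k(f)\big(x_{i(k,f)}^2-1\big),\tag{11}$$
with weights $w_{kl},w_k$ in $[-1,1]$.

For fixed $k,l$, these weights are determined by $\mathcal P$, the labels of the large cells, $\sigma_k$ and $\sigma_l$. Indeed, every block with more than one element is an intersection of large cells, so this information gives the sizes of all blocks sent to each $f$. The number of possibilities is at most
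$$m^2(1+1/\eta)^{mn}n^{n/\eta}(n!)^2=e^{o(N)}.$$

Under the true law, $x_{i(k,f)}=H(\sigma_k^{-1}(f))$. By Lemma 6(i), w.h.p. we may replace every product in (11) by $\mathbf 1\{\sigma_k^{-1}(f)=\sigma_l^{-1}(f)\}$. The total error is $o(V)/(1-\alpha)$, uniformly in $\sigma$.

This indicator differs from $\mathbf 1_{i(k,f)=i(l,f)}$ in only two situations.

- The graphs $k\ne l$ share a cell that is not large at one endpoint of the edge. This accounts for at most a fraction $2\eta$ of the triples $(k,l,f)$.
- The permutations $\sigma_k$ and $\sigma_l$ give the two endpoints the same labels in opposite order. This accounts for at most a fraction $1/(n-1)$.

For features only the first situation occurs. Hence, w.h.p. over the parent, all $\sigma$ satisfy
$$\mathbb E\big[(p_\sigma/p_{\mathcal P})^\alpha\mid H,h\big]\le\exp\Big(\frac{C(\eta+o(1))S}{1-\alpha}\Big).$$

Sum this over $\Omega_{\mathcal P}$ using (3). Apply Markov's inequality and a union bound over patterns, and use $\sum a_j\le(\sum a_j^\alpha)^{1/\alpha}$. W.h.p., for all $\mathcal P$,
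$$\log\sum_{\sigma\in\Omega_{\mathcal P}}\frac{p_\sigma}{p_{\mathcal P}}\le\frac S\alpha\Big(1-q+\frac{C\eta}{1-\alpha}+o(1)\Big).$$
Choose $\alpha$ close to $1$, then $\eta$ small, and combine this with (10). ∎

### C.2 Proof of Lemma 2

Let $\beta_v$ be the fraction of coordinates of $t$ equal to $v$. Call $v$ *frequent* if $\beta_v\ge\eta$, and let $b$ be the sum of the frequent $\beta_v$. Decompose
$$Y(t)=Y_1+Y_2+Y_3.$$
Here $Y_1$ is the contribution of the graphs with a frequent value, $Y_2$ is the signal of the other graphs, and $Y_3$ is their noise. By Lemma 6(ii), $\|Y_2\|^2\le\theta(\eta+o(1))n$.

The frequent values and their positions can be chosen in at most $(1+1/\eta)^mn^{1/\eta}=e^{o(n)}$ ways. By Lemmas 4 and 6(ii), w.h.p. every choice satisfies
$$\|Y_1\|^2\le n\big(b(1+\theta b)-\theta\varphi+o(1)\big),\qquad\text{where }\varphi=b^2-\sum_{v\text{ frequent}}\beta_v^2\ge0.$$

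Given $H$ and $Y_1$, the coordinates of $Y_3$ are independent centered normals with variance at most $1-b$. Take $a=\theta/(2(1+\theta))$, so that $1-2a(1-b)=(1+\theta b)/(1+\theta)$. Then
$$\mathbb E\,e^{a\|Y_1+Y_3\|^2}\le\Big(\frac{1+\theta}{1+\theta b}\Big)^{n/2}\exp\Big(\frac{\theta\|Y_1\|^2}{2(1+\theta b)}\Big).$$
If $\|Y(t)\|^2\ge(1+\theta-c)n$, then $\|Y_1+Y_3\|^2\ge(1+\theta-c-C\sqrt\eta)n$. By Chernoff's bound, this has conditional probability at most
$$\exp\Big(-\frac n2\Big[F(\theta)-F(\theta b)+\frac{\theta^2\varphi}{1+\theta}-c-C\sqrt\eta-o(1)\Big]\Big).$$

Convexity gives $F(\theta)-F(\theta b)\ge(1-b)F(\theta)$. The remaining coordinates of $t$ can be chosen in at most $n^{(1-b)m}$ ways. The hypothesis on $\psi_m$ gives $m\log n\le nF(\theta)/4$ for large $n$, so this count uses at most half of the term $\frac n2(1-b)F(\theta)$.

If $\max_v\beta_v\le1-\delta_1$, then either $1-b\ge\delta_1/2$ or $\varphi\ge b(b-1+\delta_1)\ge\delta_1/4$. In both cases the union bound is $e^{-\Omega(n)}$, provided $c$ and $\eta$ are small. This proves the first assertion.

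Now suppose that $t$ equals $v$ in at least $(1-\delta_1)m$ coordinates. The signal in $Y(t)-U_v$ has norm at most $C\delta_1\sqrt n$. Its noise has covariance at most $4\delta_1\mathrm{Id}$. Lemma 4, with a union bound over the $e^{O(n)}$ pairs $(t,v)$, proves the second assertion. ∎

### C.3 Proof of Lemma 3

W.h.p. every row of every graph has squared norm at most $2n$. Since $\log|\Omega|=O(N)$, we also have $\max_\sigma\|U_\sigma\|=O(\sqrt N)$ w.h.p.

Setting the edges at $t$ to zero moves each $U_\sigma$ by at most $\sqrt{2mn}=o(\sqrt N)$. It therefore changes each $\|U_\sigma\|^2$ by $o(N)$, uniformly in $t$ and $\sigma$. Hence $\log p_{\sigma^t}\ge\log p_{\rm id}-o(S)$, and Proposition 1 gives $\mathrm{ov}(\sigma^t)\ge1-\delta$ for all $t$.

Relabel by the $(\sigma_k^t)^{-1}$ that minimizes the distance to the identity. Then $\operatorname{dist}(\sigma^t,\mathrm{id})\le\delta$. This relabeled alignment still does not depend on the noise in the edges at $t$.

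Let $D_k$ be the set of points moved by $\sigma_k^t$. Let $G_t$ be the set of columns that lie in at most $\sqrt\delta\,m$ of the sets $D_k$. Then $|G_t^c|\le\sqrt\delta\,n$. By convexity and Lemma 6(iii), the signal in $Y_{\sigma^t}(t)-Y(t)$ has squared norm at most
$$\frac{4\theta}m\sum_k\|H_{t_k}\|_{D_k}^2\le C\sqrt\delta\,n.$$

Condition on $H$ and on all noise outside the edges at $t$. The noise in $Y_{\sigma^t}(t)-Y(t)$ is then a centered Gaussian vector whose covariance $\Sigma$ satisfies
$$\operatorname{tr}\Sigma\le2\delta n,\qquad x^\top\Sigma x\le\frac4m\sum_k\|x\|_{D_k}^2.$$
Thus $\Sigma$ has operator norm at most $4$, and its restriction to $G_t$ has operator norm at most $4\sqrt\delta$.

Apply Lemma 4 on $G_t$ with $u=2m\log n=O(n)$, and take a union bound over all tuples. For the $n$ constant tuples, apply it on all columns with $u=2\log n$. ∎

## Appendix D: Auxiliary Results

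**Lemma 4 (Gaussian concentration [RV13, BLM13]).** Let $z$ be a standard Gaussian vector, $B$ a matrix and $b$ a vector. With probability at least $1-4e^{-u}$,
$$|z^\top Bz+b^\top z-\operatorname{tr}B|\le C\Big(\sqrt{(\|B\|_F^2+\|b\|^2)u}+\|B\|_{\rm op}u\Big).$$
A centered Gaussian vector with covariance $\Sigma$ has norm at most $\sqrt{\operatorname{tr}\Sigma}+\sqrt{2\|\Sigma\|_{\rm op}u}$ with probability at least $1-e^{-u}$.

**Lemma 5.** We have $\psi_b(\rho)=K_b(\lambda)/(b-1)$, which is nondecreasing in $b$ and in $\rho$. Moreover:

1. If $\lambda\le1$, then $\frac{\theta^2}{8(1+\theta)}\le K_m(\lambda)\le\frac{\theta^2}{1+\theta}$.
2. If $\theta\to0$, then $\psi_m\sim m\lambda^2/2$. If $m\to\infty$ and $\theta\asymp1$, then $m\psi_m\sim F(\theta)$.
3. With $\psi_\infty=\log\frac1{1-\rho}$, we have $0\le\psi_\infty-\psi_b\le\sqrt{\psi_\infty/(b-1)}$.

*Proof.* The identity follows by substitution. The function $b\mapsto K_b$ is convex and vanishes at $b=1$, which gives monotonicity in $b$. Monotonicity in $\rho$ and items 1 and 2 follow from
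$$K_m(\lambda)=\int_0^\lambda\frac{m(m-1)y}{(1+y)(1+my)}\,dy.$$
Item 3 follows from $\log(1+y)\le\sqrt y$ and $\rho\le\psi_\infty$. ∎

**Lemma 6.** The following hold w.h.p.

- (i) Given a deterministic family of $e^{o(N)}$ pairs $(\tau,w)$, where $\tau\in\mathcal S_n$ and $w$ maps edges to $[-1,1]$, we have uniformly over the family
$$\sum_ew(e)\big(H(e)H(\tau(e))-\mathbf 1_{\tau(e)=e}\big)=o(N).$$
- (ii) Uniformly in $u,v$, we have $\langle H_u,H_v\rangle=n\mathbf 1_{u=v}+O(\sqrt{n\log n})$ and $H(u,v)^2=O(\log n)$. If $d=\omega(\log n)$, then also $\langle h(u),h(v)\rangle=d\mathbf 1_{u=v}+o(d)$.
- (iii) For all $v$ and $D\subset[n]$, we have $\|H_v\|_D^2\le C(\sqrt{n|D|}+\log n)$.

The statements about $H$ also hold for $U/\sqrt{1+\theta}$, which has the same law.

*Proof.* Each statement is Lemma 4 with a union bound. In (i), the quadratic form has operator norm at most $1$ and squared Frobenius norm at most $N$. In (ii), take the deviation parameter to be $3\log n$. In (iii), take it to be $|D|\log(en/|D|)+3\log n$, and use $y\log(en/y)\le2\sqrt{ny}$ for $0<y\le n$. ∎
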